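\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{topsep=\parsep,itemsep=0cm}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\TT{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the spectral-like decomposition\\ for Anosov flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The core of an Anosov vector field on a closed orientable three-manifold is the set of points which lie on no transverse torus. B\'eguin, Bonatti and Yu proved that, suspensions aside, the core is a finite union of basic sets, and that the manifold can be cut along transverse tori into pieces whose maximal invariant sets are exactly these basic sets. We give a short proof of their theorem from the local product structure of the flow and Sard's theorem. It needs no surgery of tori, and it uses neither Smale's spectral decomposition theorem, nor Conley's theorem, nor Brunella's lemma on parallel tori.
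\end{abstract}

\section{Introduction}

A non-singular $C^1$ vector field $X$ on a closed Riemannian manifold $M$ is \emph{Anosov} if its flow $(X^t)$ preserves a splitting $TM=E^s\oplus\RR X\oplus E^u$, contracting $E^s$ and expanding $E^u$ at a uniform exponential rate. In dimension three, tori transverse to $X$ play a large part in the theory:
\begin{itemize}
\item the non-transitive example of Franks and Williams (\cite{FW}) is assembled along such a torus, and Brunella separated the basic sets of any non-transitive Anosov flow by incompressible transverse tori (\cite{Br});
\item Bonatti and Langevin showed that a transitive Anosov flow may have a transverse torus without being a suspension (\cite{BL});
\item B\'eguin, Bonatti and Yu turned gluing along transverse tori into a general method of construction (\cite{BBY17}).
\end{itemize}
In~\cite{BBY}, the last three authors determined how far a given Anosov flow can be cut apart in this way. Their answer involves the following notions. We assume that $M$ is a connected orientable three-manifold, and a \emph{transverse torus} is an embedded two-torus transverse to $X$.

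\begin{definition}
Let $S$ be a finite, possibly empty, union of pairwise disjoint transverse tori, and let $\epsilon>0$ be small. The connected components of $M\setminus X^{(-\epsilon,\epsilon)}(S)$ form the \emph{plug decomposition} of $(M,X)$ associated with $S$.
\end{definition}

\begin{definition}
The \emph{core} of $X$, denoted by $\mathrm{Core}(X)$, is the set of points of $M$ through which no transverse torus passes.
\end{definition}

The \emph{maximal invariant set} of $V\subset M$ is $\bigcap_{t\in\RR}X^t(V)$. A compact set is \emph{locally maximal} if it is the maximal invariant set of one of its neighborhoods. It is a \emph{basic set} if it is also transitive and hyperbolic; the last condition is automatic here.

\begin{theorem}[B\'eguin, Bonatti, Yu {\cite[Theorem 1.6]{BBY}}]
\label{t.main}
Let $M$ be a closed connected orientable three-manifold, and let $X$ be an Anosov vector field on $M$, transitive or not, which is not topologically equivalent to a suspension.
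\begin{enumerate}
\item The set $\mathrm{Core}(X)$ is locally maximal, and has a unique partition into finitely many basic sets $\Lambda_1,\dots,\Lambda_m$.
\item There is a plug decomposition $V_1,\dots,V_m$ of $(M,X)$ in which each $V_i$ has maximal invariant set $\Lambda_i$.
\end{enumerate}
\end{theorem}

A plug decomposition as in item~2 is called \emph{fine}. The only earlier proof of Theorem~\ref{t.main} that we know is the original one. Its authors explain that they cannot begin with the core, because its local maximality is not known in advance. Our starting point is that this property can be seen directly. The two proofs compare as follows:
\begin{itemize}
\item[--] In~\cite{BBY}, a cohomological argument selects finitely many tori meeting all the periodic orbits outside the core, and an inductive surgery makes them disjoint. Smale's spectral decomposition and a smooth complete Lyapunov function of Conley are then applied to the cut manifold. Superfluous tori are discarded by a lemma of Brunella, which rests on Plante's version of Novikov's theorem.
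\item[--] Here, each torus is replaced by a circle-valued map which is monotone along the orbits, and such maps can simply be added. Two nearby orbits of the core are joined by a heteroclinic orbit in each direction. Monotonicity gives two opposite inequalities, so every such map is constant along both heteroclinic orbits, which therefore lie in the core. Finiteness, local maximality and transitivity are all drawn from this observation. The tori come last, as regular levels of a single map.
\end{itemize}

Several of our tools are borrowed. The passage between transverse hypersurfaces and circle-valued maps goes back to Schwartzman and Fried (\cite{Sc,Fr}) for global sections. Lyapunov theory in a cohomology class was developed by Mosher (\cite{Mo}), by Farber, Kappeler, Latschev and Zehnder (\cite{FKLZ}), and by Marty, who uses it to classify closed transverse hypersurfaces (\cite{MaI,MaII}). Lemma~\ref{l.maps} is an elementary form of this dictionary. The closest antecedent of Proposition~\ref{p.key} known to us is in~\cite[Section~2]{MaIII}, where Marty observes that nearby periodic orbits on which the class $\alpha$ of a transverse hypersurface vanishes lie in the same $\alpha$-recurrence chain. That local product structure leads to local maximality is a classical principle (see~\cite{FH}). Finally, the proof of Proposition~\ref{p.transitive} uses prolongational limit sets (see~\cite{BS}) and the usual averaging construction of a Lyapunov function for one attractor (compare~\cite{Co}). All that we need of these ideas is proved below.

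\section{Construction of a fine plug decomposition}

This section contains the whole proof of Theorem~\ref{t.main}. We write $K:=\mathrm{Core}(X)$ and $Xf:=df(X)$, and ``smooth'' means $C^\infty$. It makes no difference to $K$ whether tori are taken $C^1$ or smooth, since a $C^1$ torus through a point can be $C^1$-approximated by smooth tori through that point. As the flow maps $C^1$ transverse tori to $C^1$ transverse tori, $K$ is invariant. The proof has four steps:
\begin{enumerate}
\item describing $K$ by means of circle-valued maps (Lemma~\ref{l.maps});
\item comparing nearby points of $K$, which splits $K$ into finitely many locally maximal sets (Proposition~\ref{p.key} and Corollary~\ref{c.maximal});
\item showing that these sets are transitive (Proposition~\ref{p.transitive});
\item cutting $M$ along regular levels of one map.
\end{enumerate}

\begin{definition}
A smooth map $f\colon M\to\RR/\ZZ$ is a \emph{Lyapunov map} if, at every point,
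\begin{equation}
\label{e.L}
Xf>0\quad\text{or}\quad df=0.\tag{$\star$}
\end{equation}
A point is \emph{$f$-stationary} if $f$ is constant along its orbit.
\end{definition}

If two maps satisfy~\eqref{e.L} at a point, so does their sum. We fix a smooth function $\chi\colon\RR\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$, with $\chi'>0$ on $(-1,1)$.

\begin{lemma}
\label{l.maps}
Every regular level of a Lyapunov map is a finite union of pairwise disjoint transverse tori. A point $p$ belongs to $K$ if and only if $Xf(p)=0$ for every Lyapunov map $f$. In particular, $K$ is compact.
\end{lemma}

\begin{proof}
By~\eqref{e.L}, a regular level is a closed surface transverse to $X$. It is co-oriented by $X$, hence orientable, and $E^s\oplus\RR X$ traces a continuous line field on it. So its components are tori.

If $Xf(p)>0$, then $f$ takes an interval of values on the orbit of $p$. One of them is regular by Sard's theorem, so this orbit meets a transverse torus, and $p\notin K$. Conversely, let $p$ lie on a smooth transverse torus $T$. Choose a tubular neighborhood $T\times(-2,2)$ of $T=T\times\{0\}$ whose second coordinate $r$ satisfies $Xr>0$. Then $\chi(r)\bmod 1$, extended by $0$, is a Lyapunov map $f$ with $Xf(p)>0$.
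\end{proof}

\begin{corollary}
\label{c.perturb}
Let $g\colon M\to\RR$ be a smooth function satisfying~\eqref{e.L} on an open neighborhood $U$ of $K$. There is a Lyapunov map $f$ such that, for all small $s>0$, the map $f+sg$ is a Lyapunov map and $X(f+sg)>0$ outside $U$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l.maps}, the compact set $M\setminus U$ is covered by finitely many open sets $\{Xf_j>0\}$, where the $f_j$ are Lyapunov maps. Put $f:=\sum_j f_j$. On $M\setminus U$ we have $X(f+sg)>0$ for small $s$. On $U$, both $f$ and $sg$ satisfy~\eqref{e.L}.
\end{proof}

We lift the metric and the flow to the universal cover $\widetilde M$, keeping the same notation. The one result of hyperbolic dynamics that we use is the following (see~\cite[Section~1]{Bo} or~\cite[Chapter~6]{FH}).

\begin{fact}[Local product structure]
\label{f.product}
There are constants $\delta,C,\lambda>0$ with the following property. For $x,y\in\widetilde M$ with $d(x,y)<\delta$, there exist a point $z=[x,y]\in\widetilde M$ and a time $\tau\in[-1,1]$ such that, for all $t\geq0$,
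$$d\big(X^{\tau-t}(z),X^{-t}(x)\big)\leq Ce^{-\lambda t}\qquad\text{and}\qquad d\big(X^t(z),X^t(y)\big)\leq Ce^{-\lambda t}.$$
\end{fact}

The point $z$ is the intersection of the local weak unstable manifold of $x$ with the local strong stable manifold of $y$. The statement is usually made in $M$; it lifts to $\widetilde M$ because local invariant manifolds are small discs. We come to the main observation.

\begin{proposition}
\label{p.key}
Let $f$ be a Lyapunov map and $F\colon\widetilde M\to\RR$ a lift of $f$. If $x,y\in\widetilde M$ project to $f$-stationary points and $d(x,y)<\delta$, then $F(x)=F(y)$, and $[x,y]$ projects to an $f$-stationary point. In particular, if $x$ and $y$ project into $K$, so does $[x,y]$.
\end{proposition}

\begin{proof}
The function $F$ is Lipschitz, and is constant on the orbits of $x$ and of $y$. So the non-decreasing function $t\mapsto F(X^t([x,y]))$ tends to $F(x)$ at $-\infty$ and to $F(y)$ at $+\infty$. Hence $F(x)\leq F(y)$. Exchanging $x$ and $y$ gives $F(x)=F(y)$, and that function is constant. The last assertion follows from Lemma~\ref{l.maps}, since $[x,y]$ does not depend on~$f$.
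\end{proof}

Consider the equivalence relation on $K$ generated by the condition $d(x,y)<\delta$. Distinct classes are at distance at least $\delta$ from each other. So there are finitely many classes $\Lambda_1,\dots,\Lambda_m$, and each is open and closed in $K$, hence compact and invariant. Proposition~\ref{p.key} shows that
\begin{equation}
\label{e.constant}
\text{every Lyapunov map is constant on each }\Lambda_i.
\end{equation}
Let $U_i$ be the open $\delta/3$-neighborhood of $\Lambda_i$ in $M$. The closures $\overline{U_i}$ are pairwise disjoint.

\begin{corollary}
\label{c.maximal}
The maximal invariant set of $\overline{U_i}$ is $\Lambda_i$.
\end{corollary}

\begin{proof}
Call this maximal invariant set $L$, and let $f$ be a Lyapunov map with lift $F$. For $p\in M$ with $d(p,K)<\delta/2$, choose a lift $\tilde p$ of $p$ and a lift $\tilde x$ of a point of $K$ with $d(\tilde p,\tilde x)<\delta/2$, and set
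$$u(p):=F(\tilde p)-F(\tilde x).$$
By Proposition~\ref{p.key}, this number does not depend on $\tilde x$, and it vanishes if $p$ is $f$-stationary. It does not depend on $\tilde p$ either, since deck transformations are isometries which change $F$ by constants. Locally $\tilde x$ can be kept fixed, so $u$ is smooth and $du=df$.

As $u$ is non-decreasing along the orbits of $L$, the compact set where $u_{|L}$ is maximal is forward invariant. It therefore contains an $\omega$-limit set, whose points are $f$-stationary. Hence $\max_L u=0$. Reversing time gives $\min_L u=0$, so $Xf=Xu=0$ on $L$. Since $f$ is arbitrary, $L\subset K\cap\overline{U_i}=\Lambda_i$. The other inclusion is clear.
\end{proof}

\begin{proposition}
\label{p.transitive}
Each $\Lambda_i$ is transitive.
\end{proposition}

\begin{proof}
Write $\Lambda:=\Lambda_i$ and fix $x\in\Lambda$. Let $A$ be the set of all limits of sequences $X^{t_n}(x_n)$ with $x_n\in\Lambda$, $x_n\to x$ and $t_n\to+\infty$. It is a non-empty compact invariant subset of $\Lambda$. It suffices to prove that $A=\Lambda$. Indeed, $x$ being arbitrary, the forward orbit of every non-empty open subset of $\Lambda$ is then dense in $\Lambda$, and Baire's theorem yields a point with dense forward orbit.

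\medskip
\noindent\textit{Claim. If $y\in K$ and $d(y,A)<\delta$, then $d(X^t(y),A)\leq Ce^{-\lambda t}$ for all $t\geq0$.}

\smallskip
Choose $x_n,t_n$ as above with $d(X^{t_n}(x_n),y)<\delta$. Apply Fact~\ref{f.product} to $\delta$-close lifts of $X^{t_n}(x_n)$ and $y$, and project to $M$. We get times $\tau_n\in[-1,1]$ and points $z_n$, which lie in $K$ by Proposition~\ref{p.key}. By the first estimate of Fact~\ref{f.product}, the points $X^{\tau_n-t_n}(z_n)\in K$ tend to $x$, and so lie in $\Lambda$ for large $n$. Thus any accumulation point $z$ of $(z_n)$ belongs to $A$. The second estimate passes to the limit and gives $d(X^t(z),X^t(y))\leq Ce^{-\lambda t}$. The claim is proved.

\medskip
Suppose that there is a point $p\in\Lambda\setminus A$. Take a smooth function $h\colon M\to[-1,1]$ equal to $1$ near $A$, and equal to $-1$ at $p$ and wherever $d(\cdot,A)\geq\delta$. By the claim, there is $\theta>0$ such that, for $y\in K$,
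$$h(y)>-1\quad\Longrightarrow\quad h(X^t(y))=1\ \text{ for all }t\geq\theta.$$
The $C^1$ function $g:=\int_{-\theta}^{\theta}h\circ X^t\,dt$ satisfies $Xg=h\circ X^\theta-h\circ X^{-\theta}$. For $y\in K$:
\begin{itemize}
\item[--] if $h(X^{-\theta}(y))>-1$, then $h(X^t(y))=1$ for all $t\geq0$, so $g(y)>0$;
\item[--] if $h(X^{\theta}(y))<1$, then $h(X^t(y))=-1$ for all $t\leq0$, so $g(y)<0$.
\end{itemize}
Hence $g>0$ on $A$, $g(X^{-\theta}(p))<0$, and $Xg=2$ at every zero of $g$ in $K$. After a $C^1$-small perturbation, $g$ is smooth, still takes both signs on $\Lambda$, and satisfies $Xg>0$ on $K\cap\{|g|\leq\eta\}$ for some $\eta>0$.

The function $\bar g:=\chi(g/\eta)$ is then non-constant on $\Lambda$, and satisfies~\eqref{e.L} on the open neighborhood $\{|g|>\eta\}\cup\{Xg>0\}$ of $K$. Corollary~\ref{c.perturb} gives two Lyapunov maps $f$ and $f+s\bar g$ with $0<s<1$. They cannot both be constant on $\Lambda$, which contradicts~\eqref{e.constant}.
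\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Corollary~\ref{c.maximal} and Proposition~\ref{p.transitive}, the $\Lambda_i$ are basic sets, and $K$ is the maximal invariant set of $U:=U_1\sqcup\dots\sqcup U_m$. Basic sets are compact and connected, so any partition of $K$ into finitely many of them is the partition into connected components. This proves item~1.

\medskip
For item~2, say that a finite union $S$ of pairwise disjoint transverse tori is \emph{admissible} if:
\begin{itemize}
\item[(a)] every orbit outside $K$ meets $S$;
\item[(b)] each component of $M\setminus S$ contains at most one $\Lambda_i$.
\end{itemize}
Note that $S$ is disjoint from $K$ by definition of the core, so each $\Lambda_i$ lies in a single component of $M\setminus S$.

\medskip
\noindent\textit{Claim 1. There is an admissible surface.}

\smallskip
Apply Corollary~\ref{c.perturb} to a smooth function $g$ equal to $i$ on $U_i$ for each $i$. For small $s>0$, the Lyapunov map $\varphi:=f+sg$ takes pairwise distinct constant values on $\Lambda_1,\dots,\Lambda_m$, and $X\varphi>0$ outside $U$. By compactness, there is $\ell\in(0,1)$ such that $\int_0^1X\varphi(X^t(p))\,dt\geq\ell$ for all $p\notin U$. By Sard's theorem, there is a finite set $R$ of regular values of $\varphi$ which cuts the circle into arcs of length less than $\ell$, each containing at most one of the values $\varphi(\Lambda_i)$. Then $S:=\varphi^{-1}(R)$ satisfies~(b). An orbit outside $K$ contains a point outside $U$, so its image under $\varphi$ contains an arc of length $\ell$ and meets $R$. This is~(a).

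\medskip
\noindent\textit{Claim 2. If $S$ is admissible and has as few components as possible, then every component of $M\setminus S$ contains some $\Lambda_i$.}

\smallskip
Suppose that a component $W$ contains none. If a half-orbit stayed in $W$, its limit set would miss $S$ by transversality. That limit set would then lie in $W\cap K$ by~(a), which is impossible. So every point of $W$ lies on an open orbit segment contained in $W$ with both ends on $S$. By transversality, the two ends depend continuously on the point. As $W$ is connected, all these segments start on one torus $T_-$ of $S$ and end on one torus $T_+$. Conversely, every orbit leaving $T_-$ enters $W$, and every orbit reaching $T_+$ comes from $W$, because one-sided collars of these tori are connected.

If $T_-=T_+$, then $W\cup T_+$ is open and closed, hence equal to $M$. So $T_+$ is a global cross-section and $X$ is topologically equivalent to a suspension, contrary to the hypothesis. If $T_-\neq T_+$, remove $T_+$ from $S$. Property~(a) persists, since every orbit meeting $T_+$ also meets $T_-$. Property~(b) persists, since we have only merged $W$ with the component on the other side of $T_+$. This contradicts the minimality of $S$ and proves the claim.

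\medskip
For such a surface $S$, the components of $M\setminus S$ can be numbered $W_1,\dots,W_m$ so that $W_i\cap K=\Lambda_i$. The associated plug decomposition consists of the sets $V_i:=W_i\setminus X^{(-\epsilon,\epsilon)}(S)$. Each $V_i$ contains $\Lambda_i$, and by~(a) every orbit contained in $V_i$ lies in $W_i\cap K=\Lambda_i$. This proves item~2.
\end{proof}

\begin{remark}
The abstract of~\cite{BBY} adds that the tori are incompressible and pairwise non-parallel. These properties are not part of Theorem~\ref{t.main}, and known results give them for every fine plug decomposition. Every transverse torus is incompressible (\cite{Br,Fe}). A submanifold $\TT^2\times[0,1]$ with boundary transverse to $X$ contains no complete orbit (\cite{Br}), whereas a region bounded by two tori of $S$ contains some $W_i$, hence $\Lambda_i$.
\end{remark}

\begin{remark}
The dimension and the orientability of $M$ were used only in Lemma~\ref{l.maps}, to recognize transverse surfaces as tori. If ``torus'' is replaced throughout by ``closed connected hypersurface'', the same proof gives Theorem~\ref{t.main} for Anosov vector fields on any closed connected manifold. In particular, it covers non-orientable three-manifolds, with transverse tori and Klein bottles as in the journal version of~\cite{BBY}.
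\end{remark}

\end{document}
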